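\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\one{\mathbf{1}}
\def\K{\mathcal{K}}

\title{The fluid limit of a shared ledger with arbitrary delays:\\ uniform bounds and Gaussian fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The tangle is a random directed acyclic graph in which transactions arrive at rate $\lambda$, choose $k\ge2$ tips as parents, and are attached after a delay. We prove a fluid limit for the number of tips when the delays have an arbitrary distribution on $(0,\infty)$, with no moment assumption. The error has the optimal order $\lambda^{-1/2}$ and satisfies a Bernstein bound whose constants do not depend on time. We also prove global stability of the fluid model and a functional central limit theorem, both in the transient regime and in equilibrium. The proofs combine martingale estimates with the monotonicity of the fluid equation.
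\end{abstract}

\section{Introduction}
This paper concerns the number of tips in the tangle, a growing directed acyclic graph (DAG) which models a shared ledger. King \cite{King} showed that for a constant delay and a high arrival rate this number follows a delay differential equation on any fixed time interval. He asked whether the fluctuations are Gaussian, and what happens when the delay is random. We answer both questions for every delay distribution, and we remove the restriction to a fixed time interval.

\subsection{The tangle protocol}
The protocol is due to Popov \cite{Popov}. Transactions are the vertices of a DAG, and a tip is a transaction that no other has yet approved. A new transaction picks some tips as its parents, carries out a proof of work, and only then joins the graph. In the meantime its parents remain tips and may be picked again. These redundant choices make the number of tips $L(t)$ proportional to the arrival rate $\lambda$. For two parents and constant delay $h$, Popov predicted the value $2\lambda h$.

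\subsection{Earlier work}
The main theorem of \cite{King} bounds the probability that $L/\lambda$ strays by $\delta$ from its fluid limit before time $T$ by $C\lambda^{-1}\delta^{-2}$, with $C$ exponentially large in $T$. The same paper proves global stability for a constant delay. Feng and King \cite{FK} extended the finite-time fluid limit to batch arrivals and to delays taking finitely many values, and identified the stationary state. For general delays, Cullen, Ferraro, King and Shorten \cite{CFKS} derived the fluid model and the equation (\ref{bstar}) for its equilibrium. They assumed both the convergence as $\lambda\to\infty$ and the convergence to equilibrium. In a related network model with bounded delays and fixed $\lambda$, M\"uller, Amigo, Reiffers-Masson and Ruano-Rinc\'on \cite{MARR} proved positive recurrence and the existence of exponential moments. We know of no earlier time-uniform fluid limit or central limit theorem for the tangle, even for a constant delay.

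\subsection{Summary of results}
Let $b(t)$ be the fluid limit of $L(t)/\lambda$. Theorem \ref{thm1} replaces the bound of \cite{King} by $C(1+T)e^{-c\lambda\delta^2}$ for $\delta\le1$, on every time window of length $T$. Theorem \ref{thm2} shows that $b(t)$ tends to a constant $b_*$. Theorem \ref{thm3} identifies the Gaussian fluctuations, and so shows that the order $\lambda^{-1/2}$ is optimal. Theorem \ref{thm4} treats degenerate initial conditions, such as a single genesis vertex, and Theorem \ref{thm5} describes the long run from an arbitrary initial state. In Popov's setting, with Poisson arrivals, the number of tips in the long run has mean $2\lambda h+O(1)$ and is asymptotically normal with variance $(0.9594\ldots)\lambda h$.

The main idea is to compare the process not only with $b$, but with all the shifted functions $b\pm\sigma$. Each comparison gives a deterministic gain proportional to $\sigma$, and we add up these gains by an iteration over levels in the style of De Giorgi. This takes the place of the Gronwall inequality.

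\subsection{Outline of the paper}
Section \ref{sec:DAG} defines the process and Section \ref{sec:fluid} its fluid limit. The theorems are stated in Section \ref{sec:results} and proved in Sections \ref{sec:pf1}--\ref{sec:pf5}. Section \ref{sec:discuss} lists what remains open.

\section{Definition of the DAG model}\label{sec:DAG}
Fix an integer $k\ge2$, a rate $\lambda\ge1$, and a random variable $H$ with values in $(0,\infty)$. Put $F(v)=\P(H\le v)$ and $G(a)=\int_0^aF(v)\,dv$. The $n$th transaction arrives at time $t_n$ and picks $k$ parents, independently and uniformly, among the tips present just before $t_n$. Its delay $H_n$ is an independent copy of $H$. At its attachment time $d_n$ it joins the graph, with an edge to each parent. We consider two schemes.
\begin{itemize}
\item \emph{Regular arrivals.} Here $t_n=n/\lambda$. A mesh $\varepsilon\in(0,1]$ is given with $\lambda\varepsilon$ an integer, and $d_n$ is $t_n+H_n$ rounded up to a multiple of $\varepsilon$.
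\item \emph{Poisson arrivals.} Here $\{t_n\}$ is a Poisson process of rate $\lambda$ and $d_n=t_n+H_n$. We set $\varepsilon=0$.
\end{itemize}
The model of \cite{King} is the regular scheme with $k=2$, $H=h$ and $\varepsilon=1/\lambda$. A larger mesh gives the batches of \cite{FK}, since all transactions in one mesh interval see the same tips.

The \emph{initial state} is a nonempty finite DAG together with a family of transactions in progress. Each of these has at most $k$ parents in the DAG and a prescribed positive attachment time, which is a multiple of $\varepsilon$ in the regular scheme. The number $J(t)$ of them attached in $(0,t]$ is assumed finite. We write $L(t)\ge1$ for the number of tips at time $t$, and $B(t)=L(t)/\lambda$.

\subsection{Counting tips by their deadlines}
The \emph{deadline} of a vertex at time $s$ is the earliest attachment time among the transactions that have picked it so far, or $\infty$ if there are none. This corresponds to the residual lifetime used in \cite{FK}.

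\begin{defn}
For $0\le s\le t$, let $Y(s,t)$ be the number of vertices present at time $s$ whose deadline at time $s$ exceeds $t$. Put $I(t)=Y(0,t)$ and $R(s,t)=Y(s,t)/L(s)$.
\end{defn}

Thus $Y(s,s)=L(s)$, and $R(s,t)\in[0,1]$ is nonincreasing in $t$. As a function of $s$, $Y(s,t)$ rises by one at each attachment and falls by $\one_{\{d_n\le t\}}U_n(t)$ at time $t_n$. Here $U_n(t)$ is the number of distinct parents of transaction $n$ that are counted in $Y(t_n-,t)$. Given the past, $U_n(t)$ is independent of $H_n$ and has mean $kR(t_n-,t)\,q(L(t_n-))$, where
\begin{equation}\label{q}
q(L)=\frac Lk\Big(1-\Big(1-\frac1L\Big)^k\Big),\qquad \frac1k\le q(L)\le1,\qquad 1-q(L)\le\frac kL .
\end{equation}

\section{The fluid limit}\label{sec:fluid}
\begin{defn}
A \emph{fluid initial condition} is a pair $\alpha=(x,g)$ of nonnegative functions on $[0,\infty)$, where $x$ is nonincreasing and Lipschitz, and $g$ is bounded and measurable with $g(t)\to0$. It is \emph{nondegenerate} if $x(\infty)>0$. Its \emph{mismatch} with the process is
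\[
\Delta=\varepsilon+\frac1\lambda+\sup_{t}\Big|\frac{I(t)}\lambda-x(t)\Big|+\sup_t\Big|\frac{J(t)}\lambda-\int_0^tg(u)\,du\Big| .
\]
\end{defn}

Nondegeneracy means that there is a positive density of tips which nobody has picked, as is also assumed in \cite{King}. Put $\beta=g+F$, the fluid rate of attachments. Replacing the increments of $Y$ by their means suggests the equations
\begin{equation}\label{ode}
\partial_sy(s,t)=\beta(s)-kF(t-s)\frac{y(s,t)}{b(s)},\qquad y(0,t)=x(t),\qquad b(t)=y(t,t).
\end{equation}
For $k=2$, $H=h$ and $\beta=1$, the function $a(s)=y(s,s+h)$ satisfies $a'=1-2a/b$ and $b(t)=a(t-h)+h$ in the setting of \cite{King}, which is the delay equation found there.

A \emph{reference function} is a measurable $f:[0,\infty)\to(0,\infty)$ which is bounded and bounded away from zero. For $u\le s\le t$ define
\[
W_f(u;s,t)=\exp\Big(-\int_u^s\frac{kF(t-v)}{f(v)}\,dv\Big),\qquad w_f(u,t)=W_f(u;t,t),\qquad p_f(u,t)=\partial_uw_f(u,t).
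\]
Note that $p_f\ge0$ and $w_f(0,t)+\int_0^tp_f(u,t)\,du=1$. The integrated form of (\ref{ode}) is
\begin{align}
y(s,t)&=x(t)W_b(0;s,t)+\int_0^s\beta(u)W_b(u;s,t)\,du,\label{y}\\
b(t)&=\Phi[b](t),\qquad \Phi[f](t):=x(t)w_f(0,t)+\int_0^t\beta(u)w_f(u,t)\,du .\label{fluid}
\end{align}
The map $\Phi$ is increasing in $f$. We write $r(s,t)=y(s,t)/b(s)\in[0,1]$.

Let $\varphi(z)=\int_0^\infty e^{-kG(a)/z}da$. The ratio $\varphi(z)/z=\int_0^\infty\exp(-k\int_0^aF(zv)\,dv)\,da$ is continuous, and decreases strictly from $\infty$ to $1/k$ because $F(0+)=0$ and $F(\infty)=1$. Hence there is a unique $b_*>0$ with
\begin{equation}\label{bstar}
b_*=\int_0^\infty e^{-kG(a)/b_*}\,da .
\end{equation}
For $H=h$ this gives $b_*=kh/(k-1)$.

\subsection{Solutions of the fluid equation}
Throughout, $c$ and $C$ denote positive constants which may change from line to line. Unless stated otherwise they depend only on $k$, $F$ and $\alpha$.

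\begin{lemma}\label{lem:exist}
If $\alpha$ is nondegenerate, then (\ref{fluid}) has a unique positive continuous solution $b$. It has the following properties.
\begin{enumerate}
\item $0<b_-\le b\le b_+<\infty$, where $b_+$ depends only on $k,F,g$ and an upper bound for $x(0)$.
\item If $G(T_0)>0$, then on $[T_0,\infty)$ the function $b$ has a positive lower bound depending only on $k,F,T_0$.
\item $w_b(u,t)+p_b(u,t)\le Ce^{-c(t-u)}$. For $t'\ge t$ we have $|w_b(u,t')-w_b(u,t)|\le C(t'-t)e^{-c(t-u)}$ and $|r(s,t')-r(s,t)|\le C(t'-t)$.
\end{enumerate}
\end{lemma}

\noindent\emph{Proof.} Let $z>0$. Since $\int(F(t'-v)-F(t-v))\,dv=t'-t$, every $f\ge z$ satisfies
\begin{equation}\label{lip}
0\le W_f(u;s,t)-W_f(u;s,t')\le \frac kz(t'-t)W_f(u;s,t),
\end{equation}
and the same holds for $w_f$. On bounded intervals we also have $|\Phi[f\vee z](t)-\Phi[\tilde f\vee z](t)|\le C_z\int_0^t|f-\tilde f|$. So Picard iteration gives a unique continuous solution of $b=\Phi[b\vee z]$.

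Define $y$ by (\ref{y}) with $b\vee z$ in place of $b$. Then $0\le y(s,t)\le b(s)$, so $\partial_sy\ge F(s)-kF(t-s)$. Integrating over $[0,t]$ and over $[t-a,t]$ gives
\[
b(t)\ge x(\infty)-kG(t),\qquad b(t)\ge a\big(F(t-a)-kF(a)\big).
\]
If $G(T_0)>0$, then $F(T_0-a)>kF(a)$ for small $a$, which gives (2). Choosing $T_0$ with $0<kG(T_0)\le x(\infty)/2$, we obtain a lower bound $b_-$ which does not depend on $z$. For $z\le b_-$ the truncation has no effect, and existence and uniqueness follow.

For a constant $z$ we have $\Phi[z]\le x(0)+\int_0^\infty(g-\frac14)^++\frac54\varphi(z)$. This is less than $z$ for a large $z=b_+$. As $\Phi$ is increasing, there is no first time at which $b$ reaches $b_+$. Finally, (3) follows from (\ref{lip}), (\ref{y}) and $W_b(u;s,t)\le e^{-kG(s-u)/b_+}$. \hfill$\Box$

\medskip
Let $f$ be any reference function and $W=W_f(\cdot\,;s,t)$. Integrating $\partial_u(W(u)y(u,t))$ with the help of (\ref{ode}) gives
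\begin{equation}\label{compare}
y(s,t)=x(t)W(0)+\int_0^s\beta W\,du+\int_0^sW'(u)\,r(u,t)\,\big(b(u)-f(u)\big)\,du .
\end{equation}

This identity also defines the fluid limit for degenerate $\alpha$. Let $b_\kappa$ be the solution for $(x+\kappa,g)$, and let $\kappa>\kappa'>0$. Apply (\ref{compare}) to $b_{\kappa'}$, with $f=b_\kappa$ and $s=t$, to get
\[
(b_\kappa-b_{\kappa'})(t)=(\kappa-\kappa')w_f(0,t)+\int_0^tp_f(u,t)\,r(u,t)\,(b_\kappa-b_{\kappa'})(u)\,du .
\]
Gronwall's inequality, applied to $(b_{\kappa'}-b_\kappa)^+$ and to $(b_\kappa-b_{\kappa'}-\kappa+\kappa')^+$, gives $0\le b_\kappa-b_{\kappa'}\le\kappa-\kappa'$. For degenerate $\alpha$ we define $b=\lim_{\kappa\downarrow0}b_\kappa$. For every $\alpha$ we then have
\begin{equation}\label{kappa}
0\le b_\kappa-b\le\kappa .
\end{equation}

The next lemma is the source of all our time-uniform estimates.

\begin{lemma}\label{lem:contract}
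Let $\alpha$ be nondegenerate. Suppose that $b\le b_+$ everywhere and $b\ge b_-$ on $[T_0,\infty)$. There is $\eta\in(0,1)$, depending only on $k,F,\sup g,b_-,b_+$, such that every reference function with $f\ge b_-/2$ on $[T_0,\infty)$ satisfies
\[
w_f(T_0,t)+\int_{T_0}^tp_f(s,t)\big(1-r(s,t)\big)\,ds\ge\eta\qquad\text{for all }t\ge T_0 .
\]
For $T_0=0$ this says that $\int_0^tp_f(s,t)\,r(s,t)\,ds\le1-\eta$.
\end{lemma}

\noindent\emph{Proof.} Choose $a_0>0$ with $F(a_0)\le\frac14$ and $a_0\sup\beta\le b_-/2$. Choose $a_1$ with $F(a_1)\ge\frac34$. Let $s\ge T_0+a_0$ and $t\ge s+a_1$. For $u\le s-a_0$ we have
\[
W_b(u;s,t)\le e^{-ka_0/(2b_+)}\,W_b(u;s,s).
\]
In the formula (\ref{y}) for $b(s)=y(s,s)$, the range $u>s-a_0$ contributes at most $b(s)/2$. Therefore $1-r(s,t)\ge\eta_0:=\frac12(1-e^{-ka_0/(2b_+)})$.

Write $w=w_f(\cdot,t)$ and $\eta_1=e^{-2k(a_0+a_1)/b_-}$. If $t\le T_0+a_0+a_1$, then $w(T_0)\ge\eta_1$. Otherwise the quantity to be bounded is at least
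\[
\eta_1w(T_0+a_0)+\eta_0\big(w(t-a_1)-w(T_0+a_0)\big)\ge\min(\eta_0,\eta_1)\,w(t-a_1)\ge\min(\eta_0,\eta_1)\,\eta_1 .\qquad\Box
\]

\subsection{The linearized equation}\label{sec:gauss}
Let $\alpha$ be nondegenerate and put $K(s,t)=p_b(s,t)r(s,t)$. For $u\ge0$, take independent variables $H,\rho_1,\dots,\rho_k$ with $\rho_i\in[u,\infty]$ and $\P(\rho_i>t)=r(u,t)$ for $t\ge u$. Set
\[
\xi^u(t)=\one_{\{u+H\le t\}}\Big(w_b(u+H,t)-w_b(u,t)\,\#\{i:\rho_i>t\}\Big).
\]
Let $\theta=1$ for regular arrivals and $\theta=0$ for Poisson arrivals. Let $Z$ be the centered Gaussian process with covariance
\begin{equation}\label{cov}
\E Z(t)Z(t')=\int_0^\infty\Big(\E[\xi^u(t)\xi^u(t')]-\theta\,\E\xi^u(t)\,\E\xi^u(t')\Big)\,du ,
\end{equation}
and let $\zeta$ be the solution of
\begin{equation}\label{lin}
\zeta(t)=Z(t)+\int_0^tK(s,t)\,\zeta(s)\,ds .
\end{equation}

The equilibrium versions $Z_*$ and $\zeta_*$ are stationary processes on $\mathbb R$. To define them, start the integrals in (\ref{cov}) and (\ref{lin}) at $-\infty$, and replace $w_b(u,t)$, $r(u,t)$, $K(u,t)$ by the following functions of $a=t-u\ge0$:
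\[
S(a)=e^{-kG(a)/b_*},\qquad r_*(a)=\frac1{b_*S(a)}\int_a^\infty S,\qquad K_*(a)=\frac{kF(a)}{b_*^2}\int_a^\infty S .
\]
We will see that $\int K_*<1$, so that $\zeta_*$ is given by a convergent Neumann series. Write $\xi$ for the equilibrium version of $\xi^0$, and use a hat for the Fourier transform. Then
\begin{equation}\label{v}
v_*:={\rm Var}\,\zeta_*(0)=\frac1{2\pi}\int_{-\infty}^\infty\frac{\E|\hat\xi(\omega)|^2-\theta\,|\E\hat\xi(\omega)|^2}{|1-\hat K_*(\omega)|^2}\,d\omega .
\end{equation}

\section{Statement of results}\label{sec:results}
All the results hold for every $k\ge2$, every delay distribution on $(0,\infty)$, and both arrival schemes. Put $\Lambda(\delta)=\min(\delta,\delta^2)$.

\begin{thm}\label{thm1}
Let $\alpha$ be nondegenerate. There are constants $c,C>0$, depending only on $k,F,\alpha$, such that for all $\lambda\ge1$, all initial states, all $t,T\ge0$ and all $\delta>0$,
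\begin{equation}\label{main}
\P\Big(\sup_{t\le s\le t+T}|B(s)-b(s)|>C\Delta+\delta\Big)\le C(1+T)\,e^{-c\lambda\Lambda(\delta)} .
\end{equation}
Moreover $|\E L(t)-\lambda b(t)|\le C\lambda\Delta$ for all $t$.
\end{thm}

\noindent\emph{Remark.} The initial conditions of \cite{King} have $\Delta=O(\lambda^{-1/2})$, once the time origin is moved to $h$. Whenever $\Delta=O(\lambda^{-1/2})$, the term $C\Delta$ in (\ref{main}) can be dropped after changing the constants. The fluid approximation then holds for times exponentially long in $\lambda$.

\begin{thm}\label{thm2}
For every fluid initial condition, $b(t)\to b_*$ as $t\to\infty$. If $\alpha$ is nondegenerate and $g$ and $1-F$ decay exponentially, then so does $|b(t)-b_*|$.
\end{thm}

\begin{thm}\label{thm3}
Let $\alpha$ be nondegenerate, and let $\lambda\to\infty$ with $\Delta=o(\lambda^{-1/2})$. Then
\[
\sqrt\lambda\,(B-b)\Rightarrow\zeta,\qquad\text{and}\qquad \sqrt\lambda\,(B-b)(\tau_\lambda+\cdot)\Rightarrow\zeta_*\quad\text{whenever }\tau_\lambda\to\infty .
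\]
The convergence is in the Skorokhod space on $[0,\infty)$, the limits are continuous, and $v_*>0$. For $k=2$ and $H=h$, put $\nu=\sqrt3/2$ and $\gamma_0=(1-3^{-1/2}\sinh\nu)/(2-\cosh\nu)$. Then
\[
v_*=\frac{\gamma_0}2\,h=(0.3620\ldots)h\quad\text{(regular)},\qquad v_*=\frac{19\gamma_0-8}6\,h=(0.9594\ldots)h\quad\text{(Poisson)}.
\]
\end{thm}

The next result needs no nondegeneracy. A start from the genesis vertex alone corresponds to $\alpha=(0,0)$ and $\Delta=\varepsilon+2/\lambda$. If $\varepsilon\le1/\lambda$, the error at each time is therefore still of order $\lambda^{-1/2}$.

\begin{thm}\label{thm4}
Let $\alpha$ be any fluid initial condition. There are constants $c,C>0$, depending only on $k,F,\alpha$, such that if $\Delta\le1$, then for all $t,T\ge0$ and $\delta>0$,
\[
\P\Big(\sup_{t\le s\le t+T}|B(s)-b(s)|>C\sqrt\Delta+\delta\Big)\le C\Big(1+T+\frac T\delta\Big)e^{-c\lambda\Lambda(\delta)} .
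\]
\end{thm}

\begin{thm}\label{thm5}
For each $\lambda$, take any initial state with finitely many transactions in progress. With constants depending only on $k$ and $F$,
\begin{align*}
\limsup_{t\to\infty}\P\big(|B(t)-b_*|>C(\varepsilon+\lambda^{-1})+\delta\big)&\le Ce^{-c\lambda\Lambda(\delta)},\\
\limsup_{t\to\infty}|\E L(t)-\lambda b_*|&\le C(1+\lambda\varepsilon).
\end{align*}
If $\varepsilon=o(\lambda^{-1/2})$, there are times $T_\lambda$ such that $\sqrt\lambda\,(B(\tau_\lambda+\cdot)-b_*)\Rightarrow\zeta_*$ whenever $\tau_\lambda\ge T_\lambda$.
\end{thm}

\section{Proof of Theorem \ref{thm1}}\label{sec:pf1}
Write $D=B-b$. We use the filtration in which the delay and the parents of a transaction are revealed when it arrives. The compensator of a sum over transactions is the sum of the conditional means in the regular scheme, and the corresponding integral against $\lambda\,du$ in the Poisson scheme. We will use Freedman's inequality \cite{Freedman,DZ}: a martingale $N$ which starts at $0$ and has jumps bounded by $a$ satisfies
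\[
\P(|N_\infty|\ge z,\ \langle N\rangle_\infty\le v)\le2\exp\Big(-\frac{z^2}{2(v+az)}\Big).
\]

\subsection{The martingale representation}
Fix $s\le t$ and a reference function $f$. With $W=W_f(\cdot\,;s,t)$, define
\[
\xi_n=\one_{\{d_n\le s\}}W(d_n)-\one_{\{d_n\le t\}}W(t_n)U_n(t),\qquad M=\frac1\lambda\Big(\sum_{t_n\le s}\xi_n-\text{compensator}\Big).
\]

\begin{lemma}\label{lem:rep}
With $q=q(L(u))$, and an error bounded by $\Delta$ times a constant depending only on $k$,
\begin{equation}\label{rep}
\frac{Y(s,t)}\lambda-y(s,t)=M+\int_0^sW'(u)\Big[r(u,t)(f-b)(u)+R(u,t)(B-fq)(u)\Big]du+O(\Delta).
\end{equation}
With constants depending only on $k$ and $F$, we have
\begin{equation}\label{Mtail}
\P(|M|>z)\le2\exp\Big(-\frac{c\lambda z^2}{1+\sup f+z}\Big).
\end{equation}
Finally,
\begin{equation}\label{onesided}
-(f-B)^+\le R\,(B-fq)\le(B-f)^++k^2/\lambda .
\end{equation}
\end{lemma}

\noindent\emph{Proof.} Integration by parts gives
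\[
Y(s,t)=W(0)I(t)+\int_{(0,s]}W\,dJ+\sum_{t_n\le s}\xi_n+\int_0^sW'(u)Y(u,t)\,du .
\]
Since $W$ is monotone with values in $[0,1]$, the first two terms equal $\lambda\big(W(0)x(t)+\int_0^sgW+O(\Delta)\big)$. We claim that the compensator of $\sum\xi_n$ is
\begin{equation}\label{comp}
\lambda\int_0^sF(u)W(u)\,du-\lambda\int_0^skF(t-u)W(u)R(u,t)\,q\,du+O(\lambda\varepsilon).
\end{equation}
For Poisson arrivals this is exact. For regular arrivals, the mean number of $d_n\le u$ differs from $\lambda G(u)$ by at most $2\lambda\varepsilon$, and integration by parts gives the first term. For the second term, note that $Rq\in[0,1]$ is constant on each $[t_{n-1},t_n)$, where $t_0=0$. Also $\P(d_n\le t)$ lies between $F(t-\varepsilon-t_n)$ and $F(t-t_n)$. So the sum differs from the integral by at most
\[
k+k\sum_{t_n\le s}\Big(W(t_n)-W(t_{n-1})+F(t-t_{n-1})-F(t-\varepsilon-t_n)\Big)\le 4k\lambda\varepsilon .
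\]
This proves (\ref{comp}). Now use $kF(t-u)W=fW'$ and $Y=\lambda RB$, and subtract (\ref{compare}), to obtain (\ref{rep}).

We have $|\xi_n|\le k$. The same computation shows that
\begin{equation}\label{abs}
\text{the compensator of }\sum|\xi_n|\text{ is at most }C\lambda\Big(\int_0^sW+\varepsilon\Big),
\end{equation}
with $C$ depending only on $k$. Since $\int_0^sW\le\varphi(\sup f)\le C(1+\sup f)$, Freedman's inequality gives (\ref{Mtail}).

The lower bound in (\ref{onesided}) holds because $q\le1$. For the upper bound we use (\ref{q}). If $B\le f/k$, then $B-fq\le0$. Otherwise $f(1-q)\le kB\cdot k/L=k^2/\lambda$. \hfill$\Box$

\subsection{The bound at a single time}\label{sec:iter}
Fix a sign $\pm$. For a level $\sigma>0$ put $\sigma'=\sigma b_-/(4b_+)$. For the sign $+$ take $f=b+\sigma$. For the sign $-$ and $\sigma\le2b_+$ take $f=b-\sigma'\ge b_-/2$. In both cases (\ref{onesided}) gives
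\begin{equation}\label{gain}
\pm\big[r(f-b)+R(B-fq)\big]\le\sigma-\sigma'(1-r)+(\pm D-\sigma)^++k^2/\lambda .
\end{equation}
Insert this in (\ref{rep}) with $s=t$, and apply Lemma \ref{lem:contract} with $T_0=0$. With $\gamma=\eta b_-/(12b_+)$ we find
\begin{equation}\label{step}
\pm D(t)\le(1-3\gamma)\sigma+|M|+C\Delta+\int_0^tp_f(u,t)\,(\pm D(u)-\sigma)^+du .
\end{equation}
For the sign $-$ and $\sigma>2b_+$, this holds trivially with $f=b$, because $-D\le b_+$.

Let $\sigma\ge\sigma_0:=C\Delta/\gamma+\lambda^{-1/2}$, so that $\lambda\Lambda(\sigma)\ge1$. By (\ref{Mtail}), $\P(|M|>z\sigma)\le2e^{-cz\lambda\Lambda(\sigma)}$ for $z\ge\gamma$. Hence $\E(|M|-\gamma\sigma)^+\le C\sigma e^{-c\lambda\Lambda(\sigma)}$. For a finite $T$ put
\[
\Psi(\sigma)=\sup_{t\le T}\E(\pm D(t)-\sigma)^+ .
\]
Since $p_f(\cdot,t)$ is deterministic and has mass at most one, (\ref{step}) implies
\begin{equation}\label{recursion}
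\Psi\big((1-\gamma)\sigma\big)\le\Psi(\sigma)+C\sigma e^{-c\lambda\Lambda(\sigma)}\qquad(\sigma\ge\sigma_0).
\end{equation}
Also $\Psi(\sigma)\to0$ as $\sigma\to\infty$, because $\sup_{t\le T}L(t)$ is integrable. Sum (\ref{recursion}) over the levels $\sigma(1-\gamma)^{-j}$, $j\ge1$, and use $\Lambda(z\sigma)\ge z\Lambda(\sigma)$ for $z\ge1$. This gives $\Psi(\sigma)\le C\sigma e^{-c\lambda\Lambda(\sigma)}$, with constants that do not depend on $T$. By Markov's inequality,
\begin{equation}\label{point}
\sup_{t\ge0}\P(|D(t)|>2\sigma)\le Ce^{-c\lambda\Lambda(\sigma)}\qquad(\sigma\ge\sigma_0).
\end{equation}
Integrating this tail bound gives, for the $L^u$ norm,
\begin{equation}\label{Lp}
\sup_{t\ge0}\|D(t)\|_u\le Cm_u,\qquad m_u:=\Delta+\sqrt{u/\lambda}+u/\lambda,\qquad u\ge1 .
\end{equation}

\subsection{The bound on a time window}
From now on take $f=b$, and write $M(t)$ and $\xi_n(t)$ for $M$ and $\xi_n$ when $s=t$. Thus
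\[
\xi_n(t)=\one_{\{d_n\le t\}}\big(w_b(d_n,t)-w_b(t_n,t)U_n(t)\big).
\]

\begin{lemma}\label{lem:osc}
For $t\ge0$, $0<\ell\le1$ and $u\ge1$,
\[
\P\Big(\sup_{t\le z\le t+\ell}|M(z)-M(t)|>C\big(\Delta+\sqrt{\ell u/\lambda}+u/\lambda\big)\Big)\le Ce^{-u}.
\]
\end{lemma}

\noindent\emph{Proof.} Let $t'=t+\ell$ and $v_n=\sup_{t\le z\le t'}|\xi_n(z)-\xi_n(t)|$. By Lemma \ref{lem:exist}(3),
\[
v_n\le\psi(d_n)+\one_{\{d_n\le t\}}\big(U_n(t)-U_n(t')\big),\qquad \psi(a)=C\one_{\{t<a\le t'\}}+C\ell e^{-c(t-a)}\one_{\{a\le t\}} .
\]
The last term in the bound for $v_n$ counts vertices whose deadline is moved by transaction $n$ from $(t,t']$ to a time at most $t$. This happens at most once to each vertex, and only to parents of transactions attached in $(t,t']$. So after enlarging the constant in $\psi$,
\[
V:=\sum_nv_n\le\sum_n\psi(d_n)+k\big(J(t')-J(t)\big).
\]
The $d_n$ are independent or form a Poisson process. The function $\psi$ is bounded, and $\sum_n\E\psi(d_n)\le C\lambda(\ell+\varepsilon)$. Hence $\E e^V\le e^{C\lambda(\ell+\Delta)}$.

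Let $\tilde V$ be the compensator of $V$. The $v_n$ are bounded, so $1-e^{-v_n}\ge cv_n$, and $e^{c\tilde V-V}$ is the terminal value of a supermartingale which starts at $1$. Therefore $V+\tilde V\le C(\lambda(\ell+\Delta)+u)$ outside an event of probability $2e^{-u}$.

The oscillation of $\lambda M$ on $[t,t']$ is at most $2(V+\tilde V)$. The martingale with terminal value $\lambda(M(t')-M(t))$ has predictable variation at most $C\tilde V$. So outside an event of probability $Ce^{-u}$,
\begin{align}
\sup_{t\le z\le t'}|M(z)-M(t)|&\le C(\ell+\Delta+u/\lambda),\label{coarse}\\
|M(t')-M(t)|&\le C\big(\sqrt{(\ell+\Delta)u/\lambda}+u/\lambda\big).\label{fine}
\end{align}

We finish by chaining. Let $N\ge0$ be the least integer with $\ell2^{-N}\le\max(\Delta,u/\lambda)$. For $1\le j\le N$, apply (\ref{fine}) to the $2^j$ dyadic subintervals of length $\ell2^{-j}$, with $u+j$ in place of $u$. Since $\ell2^{-j}\ge\frac12\max(\Delta,u/\lambda)$, each of these increments is at most $Cj\sqrt{\ell2^{-j}u/\lambda}$. These bounds sum over $j$ to $C\sqrt{\ell u/\lambda}$. Then apply (\ref{coarse}) to the $2^N$ smallest intervals, with $u+N$ in place of $u$, and note that $N/\lambda\le C\sqrt{\ell u/\lambda}$. The exceptional events have total probability at most $C\sum_j2^je^{-u-j}\le Ce^{-u}$. \hfill$\Box$

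\medskip
If $B\le b/k$, then $|D|\ge b/2$. Together with the proof of (\ref{onesided}), this gives
\begin{equation}\label{qerr}
0\le b(1-q)\le k^2/\lambda+C\min(|D|,D^2).
\end{equation}
So (\ref{rep}) with $f=b$ implies
\begin{equation}\label{crude}
\Big|\frac{Y(s,t)}\lambda-y(s,t)\Big|\le|M|+C\int_0^se^{-c(s-z)}|D(z)|\,dz+C\Delta .
\end{equation}
Take $s=t$, and then the supremum over an interval of length one. By (\ref{Mtail}), Lemma \ref{lem:osc}, (\ref{Lp}) and Minkowski's inequality, the supremum of $|D|$ over this interval has $L^u$ norm at most $Cm_u$. It therefore exceeds $eCm_u$ with probability at most $e^{-u}$. Choose $u=c\lambda\Lambda(\delta)$ with $c$ small; if this is less than $1$ there is nothing to prove. A union bound over $\lceil T\rceil\vee1$ intervals gives (\ref{main}).

\subsection{The mean}
We have $R-r=(Y/\lambda-y-RD)/b$. So (\ref{crude}), (\ref{Mtail}) and (\ref{Lp}) give
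\begin{equation}\label{ratio}
\sup_{s\le t}\|R(s,t)-r(s,t)\|_2\le C(\Delta+\lambda^{-1/2}).
\end{equation}
Write $\K X(t)=\int_0^tK(s,t)X(s)\,ds$. Then (\ref{rep}) with $f=b$ and $s=t$ becomes
\begin{equation}\label{linearize}
D=M+\K D+Q+O(\Delta),\qquad Q(t)=\int_0^tp_b(s,t)\big[(R-r)D+Rb(1-q)\big]ds .
\end{equation}
For $\Delta\le2$, the bounds (\ref{Lp}), (\ref{qerr}) and (\ref{ratio}) give $\E|Q(t)|\le C(\Delta^2+\lambda^{-1})\le C\Delta$. The kernel $K(\cdot,t)$ has mass at most $1-\eta$, so $\sup_t|\E D(t)|\le C\Delta/\eta$. For $\Delta>2$ the same conclusion follows from (\ref{Lp}). This completes the proof of Theorem \ref{thm1}.

\section{Proof of Theorem \ref{thm2}}\label{sec:pf2}
By (\ref{kappa}) we may assume that $\alpha$ is nondegenerate. Let $z>\bar b:=\limsup b$, so that $b\le z$ at all large times. Since $\beta\to1$, dominated convergence in (\ref{fluid}) gives $\bar b\le\varphi(z)$. Letting $z\downarrow\bar b$ gives $\varphi(\bar b)/\bar b\ge1$, and so $\bar b\le b_*$. The same argument applied to $\liminf b\ge b_->0$ gives $\liminf b\ge b_*$.

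For the rate, take $f=b_*$ and $s=t$ in (\ref{compare}):
\[
b(t)-b_*=\big(\Phi[b_*](t)-b_*\big)+\int_0^tp_{b_*}(s,t)\,r(s,t)\,(b(s)-b_*)\,ds .
\]
If $\beta-1$ decays exponentially, then so does the first term. The kernel has mass at most $1-\eta$ and is bounded by $Ce^{-c(t-s)}$. For small $\mu>0$ its mass is still at most $1-\eta/2$ after multiplication by $e^{\mu(t-s)}$. Hence $e^{\mu t}|b(t)-b_*|$ is bounded.

\section{Proof of Theorem \ref{thm3}}\label{sec:pf3}
We treat the two limits together, with $\tau=0$ or $\tau=\tau_\lambda\to\infty$. In the second case, Theorem \ref{thm2} and dominated convergence in (\ref{y}) give
\begin{equation}\label{shift}
w_b(\tau+u,\tau+t)\to S(t-u),\quad r(\tau+u,\tau+t)\to r_*(t-u),\quad K(\tau+u,\tau+t)\to K_*(t-u),
\end{equation}
locally uniformly. In particular $\int K_*\le1-\eta$.

\subsection{Convergence of the noise}
We show that $\sqrt\lambda\,M(\tau+\cdot)$ converges to $Z$ when $\tau=0$, and to $Z_*$ on every compact interval of $\mathbb R$ when $\tau\to\infty$. Tightness and continuity of the limit follow from (\ref{Mtail}) and Lemma \ref{lem:osc} with $u=\ell^{-1/2}$, since $\sqrt\lambda\,\Delta\to0$ and $\ell^{-1}e^{-\ell^{-1/2}}\to0$ as $\ell\to0$.

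Each $\sqrt\lambda\,M(\tau+t)$ is the terminal value of a martingale with jumps $O(\lambda^{-1/2})$. By the martingale central limit theorem \cite[Ch.~VIII]{JS}, the finite-dimensional distributions converge to Gaussian ones provided the predictable covariations converge in probability to constants.

The covariation for two times $t,t'$ is an integral over the arrival time $\tau+u$. Its integrand is the conditional mean of $\xi_n(\tau+t)\xi_n(\tau+t')$ for a transaction arriving then. In the regular scheme we use the next arrival time, and subtract the product of the conditional means. Given the past, the $k$ picks are independent, and each has deadline greater than $z$ with probability $R(t_n-,z)$. Two picks coincide with probability at most $k^2/L(t_n-)$.

By (\ref{ratio}) and (\ref{Lp}), we may replace $R$ by $r$ and ignore coincidences, with an error that tends to zero in $L^1$. Rounding has no effect in the limit unless $t-u$ or $t'-u$ is an atom of $H$. So for almost every $u$ the integrand converges in $L^1$ to that of (\ref{cov}), or by (\ref{shift}) to its equilibrium version. It is dominated by
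\[
C\,\E\big[e^{-c(t-u-H)};\,u+H\le t\big],
\]
whose integral over $u\in\mathbb R$ is $C/c$ for every law of $H$. Dominated convergence now gives the required limit.

\subsection{Convergence of the process}
For a process $X$ put
\[
\|X\|=\sup_t\E|X(t)|,\qquad \|X\|'=\sup_{z\ge0}\E\sup_{z\le t\le z+1}|X(t)| .
\]
Lemmas \ref{lem:exist} and \ref{lem:contract} give $\|\K X\|\le(1-\eta)\|X\|$ and $\|\K X\|'\le C\|X\|$.

The function $R(s,\cdot)$ is monotone and $r(s,\cdot)$ is Lipschitz. Applying (\ref{ratio}) on a grid of spacing $\lambda^{-1/3}$, we see that the supremum of $|R(s,\cdot)-r(s,\cdot)|$ over a unit interval has $L^2$ norm $O(\lambda^{-1/3})$. With (\ref{Lp}) and (\ref{qerr}) this gives $\|Q\|'=O(\lambda^{-5/6})$. Iterating (\ref{linearize}) $m$ times, we obtain
\begin{equation}\label{neumann}
\sqrt\lambda\,\Big\|D-\sum_{i<m}\K^iM\Big\|'\le o(1)+C(1-\eta)^m .
\end{equation}

Fix $m$. The kernels of the $\K^i$, $1\le i<m$, decay exponentially, and $\sqrt\lambda\,\|M\|\le C$. So the contribution of times before $\tau-A$ is small when $A$ is large, uniformly in $\lambda$. On the remaining compact range the shifted kernels converge uniformly by (\ref{shift}). The continuous mapping theorem shows that $\sqrt\lambda\sum_{i<m}\K^iM(\tau+\cdot)$ converges to the $m$th partial sum of the Neumann series for $\zeta$ or $\zeta_*$. These partial sums are continuous, and they converge in $\|\cdot\|'$ as $m\to\infty$. Together with (\ref{neumann}) this proves both limits.

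\subsection{The variance}
Conditioning on $H$ in (\ref{cov}) gives ${\rm Var}\,Z_*(0)\ge k\int_0^\infty FS^2r_*(1-r_*)\,da$. This is positive because $r_*(a)\to1/k$. Since $Z_*=\zeta_*-K_**\zeta_*$, it follows that $v_*>0$.

Now let $k=2$ and $H=h$. By scaling we may take $h=1$. Then $b_*=2$, $S(a)=e^{-(a-1)^+}$, and $r_*(a)=\frac12$ for $a\ge1$. Hence $\xi(a)=\one_{\{a\ge1\}}(S(a-1)-S(a)U)$, where $U$ is binomial with parameters $2$ and $\frac12$. Also $\hat K_*(\omega)=e^{-i\omega}/(2+2i\omega)$. The integrand of (\ref{v}) is therefore
\[
\frac{\frac12+(1-\theta)\,|1-e^{-i\omega}|^2/\omega^2}{|1+i\omega-\frac12e^{-i\omega}|^2}.
\]
It follows that
\[
v_*=\tfrac12\Gamma(0)+2(1-\theta)\int_0^1(1-u)\,\Gamma(u)\,du ,
\]
where $\Gamma$ is the covariance function of the stationary solution of $dX=(-X(t)+\frac12X(t-1))\,dt+d\mathcal W$, with $\mathcal W$ a Brownian motion.

We compute $\Gamma$ as in \cite{KM}. On $(0,1)$ it satisfies $\Gamma'(u)=-\Gamma(u)+\frac12\Gamma(1-u)$, and $\Gamma'(0+)=-\frac12$. Hence $\Gamma''=\frac34\Gamma$ and $\Gamma(1)=2\Gamma(0)-1$. So $\Gamma(u)=\Gamma(0)\cosh\nu u-\sinh(\nu u)/(2\nu)$, and $\Gamma(0)=\gamma_0$. Finally
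\[
\int_0^1(1-u)\Gamma\,du=\tfrac43\big(\Gamma(1)-\Gamma(0)-\Gamma'(0+)\big)=\tfrac43\big(\gamma_0-\tfrac12\big),
\]
which gives the stated values.

\section{Proof of Theorem \ref{thm4}}\label{sec:pf4}
Replace $x$ by $x+\Delta$. By (\ref{kappa}) this changes $b$ by at most $\Delta$, and it at most doubles the mismatch. The new initial condition is nondegenerate, but we must not use a lower bound for $b$ near time zero. Fix $T_0$ with $G(T_0)>0$. By Lemma \ref{lem:exist}, we have $b\le b_+$ everywhere and $b\ge b_-$ on $[T_0,\infty)$, with constants that do not depend on $\Delta$. On $[0,T_0]$ we use a coupling instead.

\subsection{A monotone coupling}
Realize each pick as follows. List the $L=L(t_n-)$ available tips in decreasing order of their current deadlines. Draw a uniform variable $\Theta\in(0,1]$, take the tip in position $\lceil\Theta L\rceil$, and update its deadline. For $t\ge d_n$, this pick lowers $Y(\cdot,t)$ exactly when $\Theta\le Y/L$. Each transaction now carries an independent mark, consisting of its delay and $k$ uniform variables.

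\begin{lemma}\label{lem:couple}
Inserting one transaction, or changing its mark, changes $L(t)$ by at most $k+1$, for every $t$.
\end{lemma}

\noindent\emph{Proof.} Consider two systems. Suppose that $\tilde Y(s,t)\le Y(s,t)+j$ for all $t\ge s$, where $j\ge0$ is an integer. In particular $\tilde L\le L+j$. Common attachments preserve this relation. So do common picks: if $\tilde Y=Y+j$, then
\[
\frac{\tilde Y}{\tilde L}\ge\frac{Y+j}{L+j}\ge\frac YL ,
\]
so $\tilde Y$ is lowered whenever $Y$ is. The picks of the exceptional transaction make the relation hold with $j=k$, and its attachment raises $j$ by at most one. The same is true with the two systems exchanged. \hfill$\Box$

\medskip
Let $X$ be a $\lambda^{-1}$-Lipschitz function of $L(t)$. By Lemma \ref{lem:couple}, $X-\E X$ is a compensated sum over the transactions arriving by time $t$, with terms bounded by $(k+1)/\lambda$. For regular arrivals this is the Doob martingale of $X$. For Poisson arrivals it is the Clark--Ocone formula \cite{LP}, in which the integrand is the conditional mean, given the past, of the change caused by inserting one point.

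We draw two conclusions. First, Freedman's inequality gives
\begin{equation}\label{conc}
\P(|B(t)-\E B(t)|>\delta)\le2e^{-c\lambda\delta^2/(t+\delta)} .
\end{equation}
Second, let $M$ be as in Lemma \ref{lem:rep} with $s=t$. Computing the covariance of the two martingales and using (\ref{abs}), we get
\begin{equation}\label{covbound}
|\E XM|\le\frac C\lambda\Big(\int_0^tw_f(u,t)\,du+\varepsilon\Big).
\end{equation}

\subsection{Bounded times}
For $\sigma>0$ define $f^+_\sigma=b+\sigma$ and $f^-_\sigma=\max(b-\sigma,\sigma)$. With $f=f_\sigma^\pm$, (\ref{onesided}) gives
\begin{equation}\label{nogain}
\pm\big[r(f-b)+R(B-fq)\big]\le2\sigma+(\pm D-2\sigma)^++k^2/\lambda .
\end{equation}
For the sign $-$, note that the left side is at most $(b-f)^++(f-B)^+$, and consider the cases $b\ge2\sigma$ and $b<2\sigma$ separately.

Take $\sigma=\sqrt\Delta$ and $X(t)=(\pm D(t)-2\sigma)^+$. Write $w=w_f(\cdot,t)$ and $p=p_f(\cdot,t)$. By (\ref{rep}) and (\ref{nogain}),
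\[
X(t)^2\le X(t)\Big(\pm M+\int_0^tp(u)X(u)\,du+C\sigma^2\Big).
\]
Let $\chi(t)=\E X(t)^2$ and $\bar\chi=\sup_{t\le T_0}\chi(t)<\infty$. Take expectations, and use (\ref{covbound}) and $2X(t)X(u)\le X(t)^2+X(u)^2$. For $t\le T_0$ this gives
\[
\chi(t)\le\int_0^tp\chi\,du+C\sigma^2\Big(\int_0^tw\,du+\sigma^2+\sqrt{\bar\chi}\Big).
\]
Since $f\ge\sigma$, we have $1=w(0)+\int p\le w(0)+(k/\sigma)\int w$. Therefore
\[
\chi(t)\le\int_0^tp\chi\,du+A\Big(w(0)+\int_0^tw\,du\Big),\qquad A=C\big(\sigma^2+\sigma\sqrt{\bar\chi}\big).
\]
Integration by parts shows that the function $A(1+t)$ satisfies this relation with equality. Gronwall's inequality applied to $(\chi(t)-A(1+t))^+$ gives $\bar\chi\le A(1+T_0)$, and hence $\sqrt{\bar\chi}\le C\sigma$.

Thus $\E|D(t)|\le C\sqrt\Delta$ on $[0,T_0]$. Together with (\ref{conc}) this gives
\begin{equation}\label{early}
\sup_{t\le T_0}\E(\pm D(t)-\sigma/2)^+\le C\sigma e^{-c\lambda\Lambda(\sigma)}\qquad\text{for all }\sigma\ge C\sqrt\Delta .
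\end{equation}

\subsection{All times}
We repeat the argument of Section \ref{sec:iter}. At level $\sigma$ use the reference function of that section on $(T_0,\infty)$, and use $f^\pm_{\sigma/4}$ on $[0,T_0]$. For $t>T_0$, the bounds (\ref{gain}) and (\ref{nogain}) give
\begin{align*}
\pm D(t)\le{}&\sigma-\frac{\sigma'}2\Big(w(T_0)+\int_{T_0}^tp\,(1-r)\,du\Big)+|M|+C\Delta\\
&+\int_0^{T_0}p\,(\pm D-\sigma/2)^+du+\int_{T_0}^tp\,(\pm D-\sigma)^+du .
\end{align*}
As before, the case of the sign $-$ with $\sigma>2b_+$ is trivial. By Lemma \ref{lem:contract} and (\ref{early}), the recursion (\ref{recursion}) holds with $\gamma$ halved and $\sigma_0=C\sqrt\Delta$. Hence so does (\ref{point}). This proves the theorem for $T=0$, and shows that $|\E B-b|\le C\sqrt\Delta$ at all times.

For $T>0$, use a grid of spacing $\min(\delta,1)$. Each attachment changes $L$ by at most $k$. The number of attachments in a cell of the grid has mean at most $C\lambda(\delta+\Delta)$, and exceeds a constant multiple of this bound with probability at most $e^{-\lambda\delta}$. So $b$ oscillates by at most $C(\delta+\sqrt\Delta)$ in each cell, and outside the exceptional event so does $B$. A union bound and a rescaling of $\delta$ complete the proof.

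\section{Proof of Theorem \ref{thm5}}\label{sec:pf5}
Take $\alpha=(1,0)$ and fix $\lambda$. The mismatch may be large, but it is finite. So by Theorem \ref{thm1} the tails of $D(t)$ decay exponentially, uniformly in $t$.

The initial state enters the estimates of Section \ref{sec:pf1} in only two places. The first is the error
\[
W(0)\Big(\frac{I(t)}\lambda-1\Big)+\frac1\lambda\int_{(0,s]}W\,dJ
\]
in (\ref{rep}). For each reference function this tends to zero as $s\to\infty$, uniformly in $t\ge s$. The second is the increment $J(t')-J(t)$ in Lemma \ref{lem:osc}, which vanishes for large $t$.

For a bounded function $\psi\ge0$ we have $\limsup_t\int_0^tp_f(u,t)\psi(u)\,du\le\limsup\psi$. Hence (\ref{recursion}) holds for $\Psi(\sigma)=\limsup_t\E(\pm D(t)-\sigma)^+$, with $\varepsilon+\lambda^{-1}$ in place of $\Delta$. By the uniform tail bound, we still have $\Psi(\sigma)\to0$ as $\sigma\to\infty$. It follows that (\ref{point}), (\ref{Lp}), (\ref{ratio}), the bound on the mean, and (\ref{neumann}) all hold with suprema over time replaced by upper limits, and with $\varepsilon+\lambda^{-1}$ in place of $\Delta$. Since $b(t)\to b_*$, this gives the two inequalities of the theorem.

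For the last claim, choose $T_\lambda\ge\lambda$ so large that three things hold at all times beyond $T_\lambda/2$: all the initial transactions are attached; $|b-b_*|\le1/\lambda$; and the $L^2$ bounds (\ref{Lp}) and (\ref{ratio}), as well as (\ref{neumann}) for every $m\le\lambda$, hold with doubled constants. The argument of Section \ref{sec:pf3} then applies to any $\tau_\lambda\ge T_\lambda$.

\section{Discussion and future directions}\label{sec:discuss}
Our results are slightly weaker for degenerate initial conditions than for nondegenerate ones. When $\Delta=O(1/\lambda)$, Theorem \ref{thm4} gives the optimal order at each single time, but its bound on the supremum over a window loses a factor $\sqrt{\log\lambda}$. We have also not proved a central limit theorem for the transient phase in that case.

The constant $c$ in Theorem \ref{thm1} is not sharp, and it would be interesting to find the large deviation rate function. The third question raised in \cite{King}, about other tip selection algorithms, is not addressed here. Our method uses the fact that a larger pool of tips helps each individual tip to survive, so rules with this property are the natural ones to try next.

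\end{document}
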